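\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Uniform convergence in several variables]{On the uniform convergence of continuous semigroups in several complex variables}
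\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\C^n$ be a bounded convex domain with smooth boundary and let $\{\Phi_t\}$ be a continuous semigroup of holomorphic self-maps of $D$. If $n=1$, results of Gumenyuk and of Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza show that $\Phi_t$ tends to the identity uniformly on all of $D$, at the rate $O(\sqrt t)$.

We prove that uniform convergence fails on every such domain when $n\ge2$. On the ball, and on any strongly convex domain, a generic semigroup has the property that every continuous path in the boundary is a uniform limit of its orbits. Uniform convergence can fail even if all the maps $\Phi_t$ are continuous up to the boundary, so composition semigroups on the ball algebra need not be strongly continuous.

We also determine what survives. On a strongly convex domain, the largest displacement in time $t$ of a point at distance at least $e^{-L}\sqrt t$ from the boundary is, for normalized generators, comparable to $\min\{1,t^{1/4}L^{3/4}\}$. For generators on the ball which point strictly inwards the convergence is uniform, with the optimal rate $t^{1/4}\log^{3/4}(1/t)$.

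The main tool is an interpolation theorem for infinitesimal generators on complex-tangential curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Continuous semigroups of holomorphic self-maps of a domain are the flows of its semicomplete holomorphic vector fields. This was proved by Berkson and Porta \cite{BP} for the unit disc $\D$ and by Abate \cite{Ab92} in several variables. Accounts of the two theories can be found in \cite{BCD20} and in \cite{Ab89,RS}, respectively.

By definition, the maps $\Phi_t$ of such a semigroup tend to the identity on compact sets as $t\to0^+$. In the disc much more is true. Contreras and D\'iaz-Madrigal \cite{CD} obtained uniform convergence on all of $\D$ for semigroups in the disc algebra, and Gumenyuk \cite[Proposition 3.2]{Gu} obtained it for every semigroup. Another proof, with applications to composition operators, is due to Anderson, Jovovic and Smith \cite{AJS}. Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza \cite{CGR} then found the optimal rate:
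\begin{equation}\label{eq:disc}
\sup_{z\in\D}|\Phi_t(z)-z|=O(\sqrt t),\qquad t\to0^+.
\end{equation}

The proofs depend on planar tools: the Koenigs map, the absence of Koebe arcs, and Lavrentiev's theorem on harmonic measure. In several variables the boundary behaviour of semigroups has been studied at regular fixed points and contact points \cite{AB,BCD10,BS}, but we know of no result on uniform convergence. In the bidisc it fails for a simple reason, since the semigroup
\[
\Phi_t(z_1,z_2)=\Big(\frac{(1-z_2)z_1}{e^t-z_2},\,e^{-t}z_2\Big)
\]
instantly collapses the boundary disc $\{z_2=1\}$. The real question concerns the unit ball $\B^n$ and other domains without analytic discs in the boundary. We answer it here.

By a \emph{smooth convex domain} we mean a bounded convex domain $D\subset\C^n$ with $C^\infty$ boundary, and we always assume that $0\in D$. Let $\Sigma$ be the set of its strongly pseudoconvex boundary points. This set is open in $\partial D$ and contains the boundary points of largest norm. It is all of $\partial D$ if $D$ is strongly convex. Let $\G(D)$ be the set of infinitesimal generators on $D$, with the topology of uniform convergence on compact sets. It is a Baire space.

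\begin{theorem}\label{thm:generic}
Let $D\subset\C^n$ be a smooth convex domain, $n\geq2$. The generators whose semigroup has the following property form a residual subset of $\G(D)$: for every continuous path $\alpha\colon[0,\tau]\to\Sigma$ and every $\mu>0$ there is $z\in D$ such that
\[
|\Phi_t(z)-\alpha(t)|<\mu\qquad\text{for all }t\in[0,\tau].
\]
None of these semigroups converges uniformly to the identity. If $D$ is strongly convex, they satisfy $\sup_{z\in D}|\Phi_t(z)-z|=\diam D$ for every $t>0$.
\end{theorem}

The Riemann map of a smooth convex planar domain is bi-Lipschitz, so \eqref{eq:disc} holds on such a domain. Hence \emph{all continuous semigroups on a smooth convex domain in $\C^n$ converge uniformly to the identity if and only if $n=1$.}

The original motivation for the problem was the disc algebra, on which every composition semigroup is strongly continuous (see \cite{CD} and \cite[Corollary 1.5]{AJS}). This weaker statement is also special to dimension one. Let $A(D)$ be the algebra of holomorphic functions on $D$ which are continuous on $\overline D$.

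\begin{theorem}\label{thm:algebra}
Let $D\subset\C^n$ be a smooth convex domain, $n\geq2$. There are a continuous semigroup $\{\Phi_t\}$ in $D$ and a non-degenerate arc $I\subset\partial D$ such that each $\Phi_t$, $t>0$, extends continuously to $\overline D$ and is constant on $I$. In particular, the operators $F\mapsto F\circ\Phi_t$ form a semigroup of contractions of $A(D)$ which is not strongly continuous.
\end{theorem}

Our third result is the optimal substitute for \eqref{eq:disc}. Write $d_D(z)$ for the distance from $z$ to $\partial D$. Fix $r_0>0$ such that $\{|z|\le2r_0\}\subset D$ and put $\|G\|=\max_{|z|\le2r_0}|G(z)|$. For $t>0$ and $L\ge1$ define
\[
\Delta(t,L)=\sup\big\{|\Phi_t(z)-z|:\ G\in\G(D),\ \|G\|\le1,\ d_D(z)\ge e^{-L}\sqrt t\,\big\},
\]
where $\{\Phi_t\}$ is generated by $G$.

\begin{theorem}\label{thm:rate}
Let $D\subset\C^n$ be a smooth strongly convex domain, $n\ge2$. There are $C>0$ and $t_0\in(0,1)$ such that, for all $0<t\le t_0$ and $L\ge1$,
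\[
C^{-1}\min\{1,t^{1/4}L^{3/4}\}\le\Delta(t,L)\le C\min\{1,t^{1/4}L^{3/4}\}.
\]
\end{theorem}

Thus the failure of uniform convergence is confined to an exponentially thin layer, and the exponent can be identified.

\begin{corollary}\label{cor:layer}
Let $D$ be as in Theorem \ref{thm:rate}, let $\psi\colon(0,1)\to[1,\infty)$, and put $D_t=\{z\in D:d_D(z)\ge e^{-\psi(t)}\}$.
\begin{itemize}
\item[(a)] If $t^{1/3}\psi(t)\to0$ as $t\to0^+$, then $\sup_{z\in D_t}|\Phi_t(z)-z|\to0$ for every continuous semigroup in $D$.
\item[(b)] If $\limsup_{t\to0^+}t^{1/3}\psi(t)=\infty$, this fails for a residual set of generators.
\end{itemize}
\end{corollary}

We also recover uniform convergence on the whole ball for a natural class of generators, which contains $G(z)-\eps z$ for every $G\in\G(\B^n)$ and every $\eps>0$.

\begin{corollary}\label{cor:strict}
Let $n\ge2$ and let $G\in\G(\B^n)$ satisfy $\limsup_{|z|\to1}\Re\langle G(z),z\rangle<0$. Then
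\[
\sup_{z\in\B^n}|\Phi_t(z)-z|=O\big(t^{1/4}\log^{3/4}(1/t)\big),\qquad t\to0^+.
\]
No rate which is $o(t^{1/4}\log^{3/4}(1/t))$ is valid for all such generators.
\end{corollary}

The argument of \cite{CGR} rests on the fact that a long piece of orbit in the disc carries substantial harmonic measure, so a generator which is large on it is also large in the interior. For $n\ge2$ the boundary contains complex-tangential curves, and these are peak-interpolation sets (see \cite{Ru} and the references there, and \cite{HS,CC} for functions smooth up to the boundary). A holomorphic vector field can therefore be large on such a curve and small in the interior. The difficulty is that the interpolating field need not point into the domain, while adding an inward field pushes the orbits off the curve. Formula \eqref{eq:G} overcomes this. It shows that any smooth flow on the curve is the boundary flow of a holomorphic semigroup, whose generator can be taken close to any given one (Theorem \ref{thm:interp}). The same formula gives Theorem \ref{thm:algebra} and all our lower bounds. The upper bound in Theorem \ref{thm:rate} uses Lempert's complex geodesics and Harnack's inequality.

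Section \ref{sec:semigroups} collects the facts on generators that we need, and Section \ref{sec:prelim} those on complex-tangential curves. The basic construction and the proof of Theorem \ref{thm:generic} are in Section \ref{sec:construction}. Theorem \ref{thm:algebra} is proved in Section \ref{sec:algebra}, and Theorem \ref{thm:rate} and its corollaries in Section \ref{sec:rate}.

\section{Continuous semigroups}\label{sec:semigroups}

From now on $D\subset\C^n$ is a smooth convex domain and $n\ge2$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\begin{definition}
A \emph{continuous semigroup} in $D$ is a family $\{\Phi_t\}_{t\ge0}$ of holomorphic self-maps of $D$ such that $\Phi_0$ is the identity, $\Phi_{t+s}=\Phi_t\circ\Phi_s$ for $s,t\ge0$, and $\Phi_t\to\Phi_0$ uniformly on compact sets as $t\to0^+$.
\end{definition}

By \cite{Ab92} there is a holomorphic map $G\colon D\to\C^n$, the \emph{infinitesimal generator}, such that the orbits $t\mapsto\Phi_t(z)$ solve $\dot x=G(x)$. Conversely, a holomorphic map $G$ is a generator if all solutions of this equation exist for all $t\ge0$. On bounded time intervals, the orbit of a point $z\in D$ depends continuously on $G\in\G(D)$.

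Let $k_D$ be the Kobayashi distance, normalized by $k_\D(0,\lambda)=\operatorname{artanh}|\lambda|$. Comparison with inscribed balls and supporting half-spaces gives the standard estimate (see \cite[Section 2.3]{Ab89})
\begin{equation}\label{eq:kob}
\big|k_D(0,z)+\tfrac12\log d_D(z)\big|\le C,\qquad z\in D.
\end{equation}
Since holomorphic maps do not increase $k_D$,
\begin{equation}\label{eq:contract}
k_D(0,\Phi_t(z))\le k_D(0,z)+k_D(0,\Phi_t(0)).
\end{equation}

Let $\rho$ be a smooth defining function, so that $D=\{\rho<0\}$, and let $A^\infty(D)$ be the space of holomorphic functions which are smooth on $\overline D$. We regard maps $V\colon\overline D\to\C^n$ as real vector fields. Thus $d\rho(V)=2\Re\partial\rho(V)$, where $\partial\rho(V)=\sum\rho_{z_j}V_j$. A field $G\in A^\infty(D)^n$ is \emph{inward} if $d\rho(G)\le0$ on $\partial D$, and \emph{strictly inward} if $d\rho(G)<0$ on $\partial D$. We write $Z(z)=z$ for the radial field. The field $-Z$ is strictly inward.

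The following facts are standard.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $\G(D)$ is closed in the space of holomorphic maps $D\to\C^n$. Hence it is a Baire space.
\item[(b)] Every inward field is a generator, and its flow extends to a smooth map $[0,\infty)\times\overline D\to\overline D$.
\item[(c)] The strictly inward fields are dense in $\G(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $G_k\to G$ with $G_k\in\G(D)$. Choose $h>0$ such that the $G$-orbit of $0$ exists on $[0,h]$. On this interval the $G_k$-orbits of $0$ stay in a fixed compact set. By \eqref{eq:kob} and \eqref{eq:contract}, so do the $G_k$-orbits of any given $z\in D$. Hence the $G$-orbit of $z$ exists on $[0,h]$. As $h$ does not depend on $z$, the map $G$ is a generator.

(b) Extend $G$ to a smooth compactly supported field on $\C^n$. We have $d\rho(G)\le C|\rho|$ on $\overline D$, so an orbit starting in $D$ does not reach $\partial D$ in finite time. By continuity $\overline D$ is forward invariant.

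(c) For $h>0$ and $0<r<1$, the field $(\Phi_h(rz)-z)/h$ is holomorphic near $\overline D$, and it is strictly inward by convexity. Let $r\to1$ and then $h\to0$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

A \emph{complex-tangential circle} is a smooth embedded closed curve $\Gamma\subset\Sigma$ whose tangent vectors are annihilated by $\partial\rho$. We write $d_\Gamma$ for the distance to $\Gamma$.

The complex tangent spaces form a contact structure on $\Sigma$, and $\dim\Sigma=2n-1\ge3$. Every loop in $\Sigma$ can be approximated by a smooth embedded loop, and the latter by embedded loops tangent to the contact structure. For $n=2$ this is \cite[Theorem 3.3.1]{Ge}. For $n\ge3$ it is a case of Gromov's $C^0$-dense $h$-principle for subcritical isotropic embeddings \cite[Section 12.4]{EM}, whose formal hypothesis always holds for a circle. We record the result.

\begin{theorem}\label{thm:legendre}
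Every continuous map $\R/\Z\to\Sigma$ is a uniform limit of smooth embeddings whose images are complex-tangential circles.
\end{theorem}

We need two further classical theorems.

\begin{theorem}[Kohn \cite{Ko}; see also {\cite[Theorem 6.1.1]{CS}}]\label{thm:kohn}
On a bounded pseudoconvex domain with $C^\infty$ boundary, every $\bar\partial$-closed $(0,1)$-form which is smooth up to the boundary equals $\bar\partial v$ for some function $v$ which is smooth up to the boundary.
\end{theorem}

\begin{theorem}[Lempert \cite{Le81,Le82}]\label{thm:lempert}
For each $w\in D\setminus\{0\}$ there are holomorphic maps $\varphi\colon\D\to D$ and $\pi\colon D\to\D$ and a number $\lambda_0\in(0,1)$ such that $\varphi(0)=0$, $\varphi(\lambda_0)=w$ and $\pi\circ\varphi$ is the identity. In particular, $k_D(0,w)=k_\D(0,\lambda_0)$.
\end{theorem}

For strongly pseudoconvex domains, the next lemma and the method of its proof go back to Hakim and Sibony \cite{HS} and to Chaumat and Chollet \cite{CC}. We give the proof because we need these precise estimates.

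\begin{lemma}\label{lem:peak}
Let $\Gamma$ be a complex-tangential circle. There are a defining function $\rho$ and a function $f\in A^\infty(D)$ such that:
\begin{itemize}
\item[(a)] $f=0$ on $\Gamma$ and $\Re f\ge c\,d_\Gamma^2$ on $\overline D$;
\item[(b)] $\rho+\Re f=O(d_\Gamma^2)$ on $\overline D$, and hence $df=-2\partial\rho$ at the points of $\Gamma$.
\end{itemize}
Moreover, every smooth function on $\Gamma$ extends to an element of $A^\infty(D)$.
\end{lemma}

\begin{proof}
Step I: \emph{A local function.}
Replacing $\rho$ by $e^{A\rho}-1$ with $A$ large, we may assume that its complex Hessian $\mathcal L$ is positive definite on $\C^n$ at the points of $\Gamma$. Parametrize $\Gamma$ by $\gamma\colon\R/\ell\Z\to\Gamma$ with unit speed for $\mathcal L$. Complex vector bundles over a circle are trivial, so $\gamma'$ can be completed to a smooth $\mathcal L$-orthonormal frame $\gamma',e_1,\dots,e_{n-1}$ of $\C^n$ along $\Gamma$.

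By Borel's lemma, a smooth function $g(\sigma)$ on $\R/\ell\Z$ has a smooth extension $\tilde g(s)$, $s=\sigma+i\tau$, such that $\bar\partial\tilde g$ vanishes to infinite order on $\tau=0$. The map
\[
\Theta(s,w)=\tilde\gamma(s)+\sum_jw_j\tilde e_j(s)
\]
is a diffeomorphism from a neighbourhood of $\Gamma_0=\{\tau=0,\,w=0\}$ onto a neighbourhood of $\Gamma$, and $\bar\partial\Theta$ vanishes to infinite order on $\Gamma_0$. Therefore the complex Hessian of $\rho\circ\Theta$ on $\Gamma_0$ is the identity matrix.

Since $\Gamma$ is complex-tangential, $\partial_\tau(\rho\circ\Theta)=0$ on $\Gamma_0$. The Taylor expansion in $(\tau,w)$ thus has the form
\[
\rho\circ\Theta=\Re\Big(\sum_j\big(a_j(\sigma)+\tau b_j(\sigma)\big)w_j+\sum_{j,k}c_{jk}(\sigma)w_jw_k\Big)+2\tau^2+|w|^2+O(|\tau|^3+|w|^3).
\]
The mixed entries of the complex Hessian are $(a_j'+ib_j)/4$, so $b_j=ia_j'$. This means that $a_j+\tau b_j=\tilde a_j+O(\tau^2)$. Define $\phi$ near $\Gamma$ by
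\[
\phi\circ\Theta=-\sum_j\tilde a_j(s)w_j-\sum_{j,k}\tilde c_{jk}(s)w_jw_k.
\]
Then $\phi=0$ on $\Gamma$, the form $\bar\partial\phi$ vanishes to infinite order on $\Gamma$, and on a neighbourhood $U$ of $\Gamma$ we have
\begin{equation}\label{eq:phi}
c\,d_\Gamma^2\le\rho+\Re\phi\le C\,d_\Gamma^2.
\end{equation}
In particular $\Re\phi\ge c\,d_\Gamma^2$ on $U\cap\overline D$.

Step II: \emph{Globalization.}
Let $0\le\chi\le1$ be smooth, supported in $U$ and equal to $1$ near $\Gamma$. The form $\bar\partial(\chi/\phi)$ extends smoothly to $\overline D$, because $\bar\partial\phi$ vanishes to infinite order on $\Gamma$ and $|\phi|\ge c\,d_\Gamma^2$. Theorem \ref{thm:kohn} gives $v\in C^\infty(\overline D)$ such that $h=\chi/\phi+v$ is holomorphic in $D$. Adding a constant, we may assume that $\Re v\ge1$. Put $f=1/h$.

On $\overline D\setminus\Gamma$ the function $f$ is smooth and $\Re f>0$. Near $\Gamma$ we have $f=\phi/(1+v\phi)$, so $f$ is smooth there, $f-\phi=O(d_\Gamma^2)$, and
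\[
\Re f=|f|^2\Re h\ge|f/\phi|^2\Re\phi\ge c\,d_\Gamma^2.
\]
Together with \eqref{eq:phi}, this proves (a) and (b).

Finally, let $g$ be smooth on $\Gamma$ and put $g_1=\chi\,\tilde g(s)$, where $s$ is the first component of $\Theta^{-1}$. The form $f^{-1}\bar\partial g_1$ is closed and smooth on $\overline D$, so it equals $\bar\partial v_1$ with $v_1\in C^\infty(\overline D)$. Then $g_1-fv_1$ is the required extension.
\end{proof}

\section{Interpolation by generators and the proof of Theorem \ref{thm:generic}}\label{sec:construction}

Fix a complex-tangential circle $\Gamma$, take $\rho$ and $f$ from Lemma \ref{lem:peak}, and write $u=\Re f$. As $f$ is Lipschitz and vanishes on $\Gamma$,
\begin{equation}\label{eq:fu}
|f|\le C\,d_\Gamma\le C\sqrt u\qquad\text{on }\overline D.
\end{equation}
Sets such as $\{u\le\eta\}$ are always understood as subsets of $\overline D$.

Let $X$ be a smooth real vector field on $\Gamma$, tangent to $\Gamma$. By Lemma \ref{lem:peak} there are $N,Y\in A^\infty(D)^n$ such that $df(N)=1$ and $Y=X$ on $\Gamma$. Put
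\[
T=df(N)\,Y-df(Y)\,N.
\]
Then $T\in A^\infty(D)^n$ and $df(T)\equiv0$. Since $df(X)=0$, we also have $T=X$ on $\Gamma$.

Given a strictly inward field $G_0$ and parameters $a,\delta>0$, $b\ge0$ and $\eps\in[0,1]$, we define
\begin{equation}\label{eq:G}
G=\frac{f^2G_0+afN+b\sqrt\delta\,T}{(f+\delta)^2}-\eps Z\ \in A^\infty(D)^n.
\end{equation}
The role of the term with $N$ is to absorb the outward components of the other two terms of the fraction, although it vanishes on $\Gamma$. This rests on an elementary inequality.

\begin{lemma}\label{lem:ineq}
Let $A\ge1$ and $B,m>0$. Let $\zeta=u+iv$ with $u\ge0$, and let $\beta_0,\beta_1,\beta_2\in\C$ satisfy
\[
\Re\beta_0\ge m,\quad|\beta_0|\le B,\quad|\beta_1-1|\le A\sqrt u,\quad|\Re\beta_2|\le Au,\quad|\Im\beta_2|\le A\sqrt u.
\]
If $0<a\le m/(8A^2)$, $0<\delta\le\min\{1,am/(4B^2)\}$ and $0\le b\le a/(12A)$, then
\[
\Re\frac{\zeta^2\beta_0+a\zeta\beta_1+b\sqrt\delta\,\beta_2}{(\zeta+\delta)^2}\ge\frac{au+2m|\zeta|^2}{8|\zeta+\delta|^2}.
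\]
\end{lemma}

\begin{proof}
Put $w=\zeta+\delta$, $R=|w|$ and $S=\Re(\zeta\bar w^2)$. Then
\begin{equation}\label{eq:S}
S=u(|\zeta|^2+\delta^2)+2\delta|\zeta|^2\ge\tfrac12uR^2+2\delta|\zeta|^2\ge2R|\zeta|\sqrt{u\delta}.
\end{equation}
We multiply the left-hand side of the inequality by $R^4$ and estimate its three terms.

Since $(\zeta\bar w)^2=|\zeta|^2R^2+2i\delta v\,\zeta\bar w$, we have
\[
\Re(\zeta^2\bar w^2\beta_0)\ge mR^2|\zeta|^2-2B\delta R|\zeta|^2\ge\frac m2R^2|\zeta|^2-\frac{2B^2}m\delta^2|\zeta|^2\ge\frac m2R^2|\zeta|^2-\frac a4S.
\]
Since $A\sqrt u\,|\zeta|\le u/8+2A^2|\zeta|^2$, we have
\[
a\Re(\zeta\bar w^2\beta_1)\ge aS-aA\sqrt u\,|\zeta|R^2\ge\frac{3a}4S-\frac m4R^2|\zeta|^2.
\]
Finally, $|\Im w^2|=2(u+\delta)|v|\le2R|\zeta|$, and so
\[
b\sqrt\delta\,|\Re(\bar w^2\beta_2)|\le bA\big(uR^2+2R|\zeta|\sqrt{u\delta}\big)\le3bAS\le\frac a4S.
\]
The sum of the three terms is therefore at least $\frac a4S+\frac m4R^2|\zeta|^2\ge\frac18R^2(au+2m|\zeta|^2)$.
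\end{proof}

\begin{proposition}\label{prop:G}
There are $\kappa\in(0,1]$ and $\Lambda\ge1$, independent of $G_0$, and $c_0,\eta_0\in(0,1)$, depending on $G_0$, such that the following holds whenever
\[
0<a\le c_0,\qquad0<\delta\le c_0a,\qquad0\le b\le\kappa a,\qquad0\le\eps\le1.
\]
\begin{itemize}
\item[(i)] The field $G$ in \eqref{eq:G} is inward, and it is strictly inward if $\eps>0$.
\item[(ii)] On $\{u\le\eta_0\}$ we have $\displaystyle du(G)\ge c_0\Big(\frac{au+|f|^2}{|f+\delta|^2}+\eps\Big)$.
\item[(iii)] For every $\eta>0$ we have $|G+\eps Z-G_0|\le Ca\eta^{-2}$ on $\{u\ge\eta\}$, where $C$ does not depend on $\eta$ or on the parameters.
\item[(iv)] The flow of $G$ satisfies $|f(\Phi_t(z))|\le(|f(z)|+\Lambda\eps t)\exp(\Lambda at/\delta^2)$ for $z\in\overline D$ and $t\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $g=\rho+u$. By Lemma \ref{lem:peak}, $dg=0$ at the points of $\Gamma$. As $df(T)\equiv0$, we have $\partial\rho(T)=\partial g(T)=O(d_\Gamma)$.

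We claim that $d\rho(T)=dg(T)$ is even $O(d_\Gamma^2)$. Indeed, its gradient at a point of $\Gamma$ is the real Hessian of $g$ applied to $T=X$. This is zero, because $X$ is tangent to $\Gamma$ and $dg$ vanishes along $\Gamma$.

Also, both $-2\partial\rho(N)$ and $df(N)$ equal $1+O(d_\Gamma)$. By \eqref{eq:fu}, the hypotheses of Lemma \ref{lem:ineq} on $\beta_1$ and $\beta_2$ hold on $\overline D$, with $\zeta=f$ and a constant $A$ independent of $G_0$, for each of the two triples
\[
(\beta_0,\beta_1,\beta_2)=-2\big(\partial\rho(G_0),\partial\rho(N),\partial\rho(T)\big),\qquad(\beta_0,\beta_1,\beta_2)=\big(df(G_0),df(N),0\big).
\]
Set $\kappa=1/(12A)$. For the first triple, $\Re\beta_0=-d\rho(G_0)$ has a positive lower bound on $\partial D$. If $c_0$ is small, Lemma \ref{lem:ineq} gives $-d\rho(G+\eps Z)\ge0$ on $\partial D$, which proves (i).

At the points of $\Gamma$ we have $du=-d\rho$. Hence $du(G_0)$ and $du(-Z)$ have a positive lower bound on $\{u\le\eta_0\}$ if $\eta_0$ is small. Lemma \ref{lem:ineq}, applied to the second triple, gives (ii) after decreasing $c_0$.

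Statement (iii) follows from $|f+\delta|\ge u$ and
\[
G+\eps Z-G_0=\frac{-(2\delta f+\delta^2)G_0+afN+b\sqrt\delta\,T}{(f+\delta)^2}.
\]
For (iv), take $c_0$ so small that $c_0|df(G_0)|\le1$. Since $df(T)=0$ and $|f+\delta|\ge\max\{|f|,\delta\}$,
\[
|df(G)|\le\Big(\frac{|df(G_0)|}\delta+\frac{a|df(N)|}{\delta^2}\Big)|f|+\eps|df(Z)|\le\frac{\Lambda a}{\delta^2}|f|+\Lambda\eps,
\]
where $\Lambda=1+\max_{\overline D}(|df(N)|+|df(Z)|)$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:interp}
Let $\Gamma$ be a complex-tangential circle and let $X$ be a smooth vector field tangent to $\Gamma$. The inward fields which coincide with $X$ on $\Gamma$ are dense in $\G(D)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic} it suffices to approximate a strictly inward field $G_0$. In \eqref{eq:G} take $\delta=a^2$, $b=a^3$ and $\eps=0$. For small $a$, Proposition \ref{prop:G} shows that $G$ is inward. On $\Gamma$ it equals $b\delta^{-3/2}X=X$. Since $u>0$ in $D$, part (iii) shows that $G\to G_0$ on compact subsets of $D$ as $a\to0$.
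\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For a continuous path $\alpha\colon[0,m]\to\Sigma$ and $\mu>0$, let $U(\alpha,\mu)$ be the set of generators for which some $z\in D$ satisfies $|\Phi_t(z)-\alpha(t)|<\mu$ on $[0,m]$. This set is open. We show that it is dense.

Close $\alpha$ by running it backwards on $[m,2m]$. Theorem \ref{thm:legendre} gives an embedding $\gamma\colon\R/2m\Z\to\Sigma$ onto a complex-tangential circle, with $|\gamma-\alpha|<\mu$ on $[0,m]$. If an inward field coincides with $\gamma'$ on this circle, then $\Phi_t(\gamma(0))=\gamma(t)$. Its flow is continuous on $[0,m]\times\overline D$, so a point $z\in D$ close to $\gamma(0)$ shows that the field belongs to $U(\alpha,\mu)$. Such fields are dense by Theorem \ref{thm:interp}.

Now intersect the sets $U(\alpha,1/k)$, where $k$ and $m$ run over the positive integers and $\alpha$ runs over a countable dense set of paths $[0,m]\to\Sigma$. The intersection is residual and its elements have the required property.

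If $p$ and $q$ lie in the same component of $\Sigma$ and $t>0$, there is a path with $\alpha(0)=p$ and $\alpha(t)=q$. Hence $\sup_{z\in D}|\Phi_t(z)-z|\ge|p-q|$. This proves the last two assertions, because $\Sigma=\partial D$ is connected when $D$ is strongly convex.
\end{proof}

\begin{example}
In the ball the mechanism can be seen in rational vector fields. Let $f=1-\sum z_j^2$, $T=(-z_2,z_1,0,\dots,0)$ and
\[
H_\delta=\frac{-fZ+\frac12\sqrt\delta\,T}{(f+\delta)^2},\qquad\delta>0.
\]
At a point $z=x+iy$ of the sphere, $u=\Re f=2|y|^2$, and $\langle T,z\rangle=2i\Im(z_1\bar z_2)$ has modulus at most $\sqrt{2u}$. With the notation of \eqref{eq:S} for $\zeta=f$,
\[
R^4\Re\langle H_\delta,z\rangle\le-S+\sqrt2\,R|f|\sqrt{u\delta}\le0.
\]
So $H_\delta$ is a generator. As $\delta\to0$ these generators converge to $-Z/f$ on compact sets. Yet the circle $(\cos s,\sin s,0,\dots,0)$ is a periodic orbit of $H_\delta$ whose period $4\pi\delta^{3/2}$ tends to zero.
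\end{example}

\section{Continuous semigroups in the algebra $A(D)$: proof of Theorem \ref{thm:algebra}}\label{sec:algebra}

Fix a complex-tangential circle $\Gamma$ with a smooth regular parametrization $\gamma\colon\R/\Z\to\Gamma$, and keep the functions $f$ and $u$. For $0<r<1/2$ put $I_r=\gamma([-r,r])$. The next lemma modifies a semigroup so that it almost collapses an arc. The modification is uniformly small if the original semigroup already almost collapses a slightly longer arc.

\begin{lemma}\label{lem:collapse}
Let $G_0$ be strictly inward, with flow $\{\Phi^0_t\}$. Let $0<r'<r<1/2$ and $0<\mu<1$. There is a strictly inward field $G$ such that $|G-G_0|\le\mu$ on $\{u\ge\mu\}$ and whose flow satisfies, for $\mu\le t\le1$,
\begin{itemize}
\item[(a)] $\max_{\overline D}|\Phi_t-\Phi^0_t|\le\mu+\diam\Phi^0_t(I_r)$;
\item[(b)] $\diam\Phi_t(I_{r'})\le\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
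Choose a smooth real function $\xi$ on $\R/\Z$ which vanishes outside $(-r,r)$ and satisfies $s\,\xi(s)<0$ for $0<|s|<r$. Let $G$ be given by \eqref{eq:G} with
\[
X=\xi\gamma',\qquad a=\delta^{1/4},\qquad b=\kappa a,\qquad\eps=e^{-1/\delta}.
\]
We first fix a small $\eta\in(0,\eta_0)$ and then take $\delta$ small in terms of $\eta$. The constants below do not depend on $\eta$, $\delta$ or the initial point $z\in\overline D$. Proposition \ref{prop:G} shows that $G$ is strictly inward and that $|G-G_0|\le\mu$ on $\{u\ge\mu\}$. We write $z_t=\Phi_t(z)$, and we evaluate $f$ and $u$ along this orbit.

Step I: \emph{Orbits leave $\{u<\eta\}$ quickly.}
By Proposition \ref{prop:G}(ii), $u$ increases strictly as long as $u\le\eta_0$. Let $\tau\ge0$ be the first time at which $u\ge\eta$. Then $u\ge\eta$ at all later times.

Before time $\tau$, we have $\dot u\ge c_0/4$ when $|f|\ge\delta$. When $|f|\le\delta$, we have $u\le\delta$ and $\dot u\ge c_0(au/(4\delta^2)+\eps)$. Therefore
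\[
\tau\le\frac{4\eta}{c_0}+\frac1{c_0}\int_0^\delta\frac{dx}{ax/(4\delta^2)+\eps}\le\frac{4\eta}{c_0}+\frac{C\delta}a\le C\eta.
\]
In particular $\tau<\mu$ if $\eta$ is small. On $\{u\ge\eta\}$ we have $G\to G_0$ uniformly as $\delta\to0$. Gronwall's inequality then gives $|z_t-\Phi^0_{t-\tau}(z_\tau)|\le\eta$ for $\tau\le t\le1$, and so
\begin{equation}\label{eq:exit}
|\Phi_t(z)-\Phi^0_t(z_\tau)|\le C\eta,\qquad\mu\le t\le1.
\end{equation}

Step II: \emph{The motion before time $\tau$.}
Assume that $u(z)<\eta$. For $w$ near $\Gamma$, let $\gamma(\sigma(w))$ be the point of $\Gamma$ closest to $w$. The map $\sigma$ is smooth, and $d\sigma(\gamma')=1$ and $d\sigma(i\gamma')=0$ on $\Gamma$. Put $s(t)=\sigma(z_t)$ and $q=b\sqrt\delta/(f+\delta)^2$. By \eqref{eq:fu}, $|z_t-\gamma(s)|\le C\sqrt u$ and $|f|\le C\sqrt u$. Hence \eqref{eq:G} yields
\[
\dot s=(\Re q)\,\xi(s)+O\Big(1+\frac{a\sqrt u}{|f+\delta|^2}\Big).
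\]
By Proposition \ref{prop:G}(ii), the error is $O(1+\dot u/\sqrt u)$, so its integral over $[0,\tau]$ is $O(\sqrt\eta)$.

When $|f|\le\delta/2$, we have $|\arg(f+\delta)|\le\pi/6$, and so
\begin{equation}\label{eq:q}
\Re q\ge\tfrac12|q|\ge\tfrac29b\delta^{-3/2}.
\end{equation}
When $|f|\ge\delta/2$, we have $u\ge c\delta^2$ and $|q|\le C\sqrt\delta\,\dot u/u$. The integral of $|q|$ over these times is thus $O(\sqrt\delta\log(1/\delta))$. With $\theta=\max\{\Re q,0\}$ we obtain
\begin{equation}\label{eq:s}
\dot s=\theta\,\xi(s)+E,\qquad\int_0^\tau|E|\,dt\le\omega:=C_1\sqrt\eta,
\end{equation}
for a constant $C_1$. Let $|s|$ denote the distance from $s$ to $0$ in $\R/\Z$. The choice of $\xi$ gives
\begin{equation}\label{eq:abs}
\frac d{dt}|s|\le-\theta|\xi(s)|+|E|\qquad\text{almost everywhere on }[0,\tau].
\end{equation}

Step III: \emph{Proof of} (a).
If $u(z)\ge\eta$, then $z_\tau=z$. If $u(z)<\eta$ and $|s(0)|>r+\omega$, then by \eqref{eq:s} the function $s$ never enters $[-r,r]$ and moves by at most $\omega$. Thus $|z_\tau-z|\le C\sqrt\eta$. In the remaining case \eqref{eq:abs} gives $|s(\tau)|\le r+2\omega$, so both $z$ and $z_\tau$ lie within $C\sqrt\eta$ of $I_r$.

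The maps $\Phi^0_t$, $t\le1$, are uniformly Lipschitz. In all cases \eqref{eq:exit} therefore gives
\[
|\Phi_t(z)-\Phi^0_t(z)|\le C\sqrt\eta+\diam\Phi^0_t(I_r).
\]
This is (a) if $\eta$ is small.

Step IV: \emph{Proof of} (b).
Let $z\in I_{r'}$ and $t_1=\delta/(2\Lambda a)$. As $f(z)=0$, Proposition \ref{prop:G}(iv) shows that for $t\le t_1$
\[
|f(z_t)|\le\Lambda t_1e^{-1/(2\delta)}\le\delta/2.
\]
So $t_1\le\tau$, and \eqref{eq:q} gives $\int_0^\tau\theta\,dt\ge\kappa/(9\Lambda\sqrt\delta)$.

We may assume that $r'+\omega<r$. By \eqref{eq:abs}, $|s|\le r'+\omega$ on $[0,\tau]$. If we also had $|s|\ge\omega$ on $[0,\tau]$, then \eqref{eq:abs} would give
\[
\min_{\omega\le|x|\le r'+\omega}|\xi(x)|\int_0^\tau\theta\,dt\le r'+\omega,
\]
which is false for small $\delta$. Hence $|s|<\omega$ at some time, and then $|s(\tau)|\le2\omega$. It follows that $|z_\tau-\gamma(0)|\le C\sqrt\eta$. By \eqref{eq:exit}, the set $\Phi_t(I_{r'})$ lies within $C\sqrt\eta$ of the point $\Phi^0_t(\gamma(0))$. This proves (b).
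\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
Let $s_k=\frac14+2^{-k-3}$ and $G_0=-Z$. For $k\ge1$, let $G_k$ be obtained from $G_{k-1}$ by Lemma \ref{lem:collapse}, with $r=s_{k-1}$, $r'=s_k$ and $\mu=2^{-k}$. The fields $G_k$ converge on compact subsets of $D$ to a field $G$, which is a generator by Lemma \ref{lem:basic}. Their flows $\Phi^k_t$ converge in $D$ to the flow $\Phi_t$ of $G$.

For $2^{-k}\le t\le1$ we have $\diam\Phi^k_t(I_{s_k})\le2^{-k}$, and therefore
\[
\max_{\overline D}|\Phi^{k+1}_t-\Phi^k_t|\le2^{-k-1}+2^{-k}.
\]
So, for each $t\in(0,1]$, the maps $\Phi^k_t$ converge uniformly on $\overline D$. The limit is a continuous extension of $\Phi_t$ and it is constant on $I=I_{1/4}$. The semigroup law gives the same for $t>1$.

In particular, $\sup_{z\in D}|\Phi_t(z)-z|\ge\frac12\diam I$ for all $t>0$. Strong continuity on $A(D)$ thus fails for one of the coordinate functions.
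\end{proof}

\section{The rate of convergence: proof of Theorem \ref{thm:rate}}\label{sec:rate}

In this section $D$ is strongly convex. For $p\in\partial D$, let $\nu_p$ be the outer unit normal and put $\ell_p(z)=\Re\langle p-z,\nu_p\rangle$. Strong convexity gives
\begin{equation}\label{eq:cap}
\ell_p(z)\ge c|z-p|^2,\qquad z\in\overline D.
\end{equation}
If $p$ is a boundary point closest to $z$, then $\ell_p(z)=d_D(z)$. Applying this to the midpoint of $x,y\in D$, we get
\begin{equation}\label{eq:mid}
|x-y|^2\le C\,d_D\Big(\frac{x+y}2\Big).
\end{equation}
We also fix $r_1>0$ such that the ball of centre $p-r_1\nu_p$ and radius $r_1$ lies in $D$ for every $p\in\partial D$.

The first part of the next lemma reduces the problem to the disc by means of complex geodesics, as is done for generators in \cite{BCD10,BS}.

\begin{lemma}\label{lem:step}
There are $\delta_0\in(0,r_1)$ and $C>0$ such that the following holds for $G\in\G(D)$ with $\|G\|\le1$, $0<\delta\le\delta_0$ and $0\le h\le\delta^2$.
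\begin{itemize}
\item[(a)] If $d_D(w)\ge\delta$, then $|\Phi_h(w)-w|\le C\sqrt\delta$.
\item[(b)] If $d_D(z)<\delta$ and $d_D(\Phi_h(z))\le A\,d_D(z)$ with $A\ge1$, then $|\Phi_h(z)-z|\le C\sqrt{A\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the maximum principle we may assume that $d_D(w)=\delta$. The map $F(z)=(z+\Phi_h(z))/2$ sends $D$ into $D$. If $\delta_0^2\le r_0$, then $|F(z)-z|\le\delta^2/2$ for $|z|\le r_0$.

Take $\varphi,\pi,\lambda_0$ from Theorem \ref{thm:lempert}. By \eqref{eq:kob}, $1-\lambda_0$ is comparable to $\delta$. Consider the self-map $g=\pi\circ F\circ\varphi$ of $\D$. By the Schwarz lemma, $|\varphi|\le r_0$ on a disc about $0$ whose radius depends only on $D$ and $r_0$. By the Cauchy estimates, $\pi$ has a uniform Lipschitz constant on $\{|z|\le3r_0/2\}$. Hence $|g(\lambda)-\lambda|\le C\delta^2$ on that disc, and so $|g(0)|+|g'(0)-1|\le C\delta^2$.

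Write
\[
\frac{g(\lambda)-g(0)}{1-\overline{g(0)}g(\lambda)}=\lambda Q(\lambda).
\]
Then $|Q|\le1$ and $|Q(0)|\ge1-C\delta^2$. The Schwarz--Pick lemma gives
\[
1-|Q(\lambda_0)|\le\frac{2(1-|Q(0)|)}{1-\lambda_0}\le C\delta.
\]
Thus $1-|\lambda_0Q(\lambda_0)|\le C\delta$, and
\[
k_D(0,F(w))\ge k_\D(0,g(\lambda_0))\ge k_\D(g(0),g(\lambda_0))-C\ge\tfrac12\log(1/\delta)-C.
\]
By \eqref{eq:kob}, $d_D(F(w))\le C\delta$. As $F(w)$ is the midpoint of $w$ and $\Phi_h(w)$, part (a) follows from \eqref{eq:mid}.

(b) Let $p$ and $p'$ be boundary points closest to $z$ and to $\Phi_h(z)$, respectively. Put $w=p-\delta\nu_p$, so that $d_D(w)=\delta$ and $|w-z|\le\delta$. The function $H=\ell_{p'}\circ\Phi_h$ is positive and pluriharmonic, and $H(z)\le A\,d_D(z)$. Harnack's inequality in the disc $p-r_1\nu_p+r_1\D\,\nu_p$ gives
\[
H(w)\le\frac{2\delta}{d_D(z)}H(z)\le2A\delta.
\]
By \eqref{eq:cap}, both $\Phi_h(z)$ and $\Phi_h(w)$ lie within $C\sqrt{A\delta}$ of $p'$. Now apply (a) to $w$.
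\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rate}]
Let $t\le t_0\le\min\{\delta_0^2,r_0\}$, $\|G\|\le1$ and $d_D(z)\ge e^{-L}\sqrt t$. Put $\delta=\sqrt{t/L}$ and $z_s=\Phi_s(z)$. By \eqref{eq:kob} and \eqref{eq:contract} there is $c_1\in(0,1)$ such that
\begin{equation}\label{eq:mono}
d_D(z_{s'})\ge c_1d_D(z_s),\qquad0\le s\le s'\le t.
\end{equation}
Let $M\ge0$ be the least integer with $2^Md_D(z)\ge\delta/c_1$. Then $M\le CL$. For $0\le m\le M$, let $s_m$ be the first time at which $d_D(z_s)=2^md_D(z)$, and put $s_m=t$ if this does not happen in $[0,t]$. The points $s_m$ and the multiples of $\delta^2$ divide $[0,t]$ into at most $CL$ intervals, each of length at most $\delta^2$.

Let $[s,s']$ be one of these intervals. If $s\ge s_M$, then $d_D(z_s)\ge\delta$ by \eqref{eq:mono}. Otherwise $[s,s']\subset[s_m,s_{m+1}]$ for some $m<M$, and
\[
d_D(z_{s'})\le2^{m+1}d_D(z)\le(2/c_1)\,d_D(z_s).
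\]
In either case one of the two parts of Lemma \ref{lem:step} gives $|z_{s'}-z_s|\le C\sqrt\delta$. Summing over the intervals,
\[
|\Phi_t(z)-z|\le CL\sqrt\delta=Ct^{1/4}L^{3/4}.
\]
The displacement is also at most $\diam D$.
\end{proof}

For the lower bounds, fix a complex-tangential circle $\Gamma$, a unit tangent field $X$ on it, and a point $p\in\Gamma$.

\begin{lemma}\label{lem:fast}
There is $c_2\in(0,1)$, independent of $G_0$ and $a$, with the following property. Let $G$ be given by \eqref{eq:G} with $a\le c_0$, $b=\kappa a$ and $0\le\eps\le1$, and let $\delta$ be small enough in terms of $G_0$ and $a$. If $t,y>0$ satisfy
\begin{equation}\label{eq:fast}
at\delta^{-3/2}\le c_2\qquad\text{and}\qquad(y+\eps t)\exp(\Lambda at/\delta^2)\le c_2\delta,
\end{equation}
then the point $z=p-y\nu_p$ satisfies $d_D(z)=y$ and $|\Phi_t(z)-z|\ge\frac\kappa2\,at\delta^{-3/2}$.
\end{lemma}

\begin{proof}
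Since $y\le\delta\le r_1$, we have $d_D(z)=y$. Moreover $|f(z)|\le Cy$. If $c_2$ is small, Proposition \ref{prop:G}(iv) shows that $|f|\le\delta/10$ along the orbit up to time $t$. On this part of the orbit
\[
G=\kappa a\delta^{-3/2}\big((1+f/\delta)^{-2}T+E\big),\qquad|(1+f/\delta)^{-2}-1|\le\tfrac14,
\]
where $|E|\le1/8$ for small $\delta$, because the other terms of $G$ are $O(1+a/\delta)$.

In particular $|G|\le Ca\delta^{-3/2}$ there, with $C$ independent of $G_0$ and $a$. So the orbit stays within $Cc_2$ of $p$. If $c_2$ is small, this implies $|T-X(p)|\le1/10$ along it. It follows that $\Re\langle G,X(p)\rangle\ge\frac\kappa2a\delta^{-3/2}$, and we integrate over $[0,t]$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:rate}]
Since $\Delta(t,L)$ is non-decreasing in $L$, we may assume that $1\le L\le t^{-1/3}$. Let $G_0=-Z/(4r_0)$, so that $\|G_0\|=1/2$, and take $\eps=0$. By Proposition \ref{prop:G}(iii) we can fix $a$ such that $\|G\|\le1$ for all small $\delta$. Put
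\[
y=e^{-L}\sqrt t,\qquad\delta=M\sqrt{t/L},
\]
where $M$ is a large constant. Then $at\delta^{-3/2}=aM^{-3/2}t^{1/4}L^{3/4}\le c_2$ and
\[
y\exp(\Lambda at/\delta^2)=\sqrt t\,\exp(-L+\Lambda aL/M^2)\le\sqrt t\,e^{-L/2}\le\delta/M\le c_2\delta.
\]
If $t_0$ is small, so is $\delta\le M\sqrt{t_0}$. Lemma \ref{lem:fast} now gives $\Delta(t,L)\ge\frac\kappa2aM^{-3/2}t^{1/4}L^{3/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:layer}]
Dividing a generator by a positive constant only rescales time. So (a) follows from Theorem \ref{thm:rate} with $L=\psi(t)$.

For (b), let $V_k$ be the set of generators such that $|\Phi_t(z)-z|>\kappa c_2/4$ for some $t<1/k$ and some $z\in D_t$. This set is open, and it suffices to show that it is dense. Given a strictly inward $G_0$ and a neighbourhood of it, take $\eps=0$ and fix $a$ such that $G$ lies in that neighbourhood for all small $\delta$. For small $t$ put
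\[
\delta=(at/c_2)^{2/3},\qquad y=c_2\delta\exp(-\Lambda at/\delta^2).
\]
Then \eqref{eq:fast} holds, and Lemma \ref{lem:fast} gives a point $z$ with $d_D(z)=y$ and $|\Phi_t(z)-z|\ge\kappa c_2/2$. Since $\log(1/y)=O(t^{-1/3})$, there are arbitrarily small $t$ for which $y\ge e^{-\psi(t)}$. For these, $G\in V_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
By hypothesis, the norm of an orbit decreases at a definite speed near the sphere. Hence $1-|\Phi_s(z)|\ge cs$ for all $z\in\B^n$ and all small $s$. Applying Theorem \ref{thm:rate} at the point $\Phi_s(z)$, with $L$ comparable to $\log(1/s)$, we get
\[
|\Phi_{2s}(z)-\Phi_s(z)|\le Cs^{1/4}\log^{3/4}(1/s).
\]
Summing over $s=2^{-j}t$, $j\ge1$, proves the estimate.

We turn to its sharpness. Differentiating \eqref{eq:contract} at $t=0$ gives the well-known bound $\Re\langle H(z),z\rangle\le|H(0)|(1-|z|^2)$ for every $H\in\G(\B^n)$. So $H-Z$ is a generator which satisfies the hypothesis of the corollary.

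Let $\omega(t)=o(t^{1/4}\log^{3/4}(1/t))$ be positive. Let $W_k$ be the set of $H\in\G(\B^n)$ such that the flow of $H-Z$ satisfies $|\Phi_t(z)-z|>k\,\omega(t)$ for some $z$ and some $t<1/k$. This set is open. To see that it is dense, fix a strictly inward $G_0$ and a small $a$, and let $G$ be given by \eqref{eq:G} with $b=\kappa a$ and $\eps=1$. By Proposition \ref{prop:G}, $H=G+Z$ is a generator close to $G_0$. Put
\[
t=\frac{\delta^2}{2\Lambda a}\log\frac1\delta,\qquad y=\delta^2.
\]
Then $\exp(\Lambda at/\delta^2)=\delta^{-1/2}$, so \eqref{eq:fast} holds for small $\delta$. Lemma \ref{lem:fast} gives a point $z$ with
\[
|\Phi_t(z)-z|\ge\frac\kappa{4\Lambda}\sqrt\delta\,\log\frac1\delta\ge c\,t^{1/4}\log^{3/4}(1/t),
\]
where $c>0$ does not depend on $\delta$. Thus $H\in W_k$ for small $\delta$. By Baire's theorem there is $H\in\bigcap_kW_k$, and the flow of $H-Z$ does not converge at the rate $O(\omega(t))$.
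\end{proof}

\begin{remark}
Two questions remain open. We do not know whether uniform convergence fails on every bounded convex domain in $\C^n$, $n\ge2$, when no smoothness is assumed. Also, in the borderline case of Corollary \ref{cor:layer}, where $\psi(t)$ is comparable to $t^{-1/3}$, Theorem \ref{thm:rate} shows that there is no convergence uniformly over all normalized generators, but we do not know whether convergence can fail for a single one.
\end{remark}

\end{document}
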